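\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\oFDP}{\overline{\mathrm{FDP}}}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\Var}{\operatorname{Var}}

\title{False discovery proportion envelopes with $m$-consistency\\ under Gaussian dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct false discovery proportion (FDP) confidence envelopes for $m$ correlated Gaussian tests that have finite-sample coverage and are $m$-consistent for the Benjamini--Hochberg (BH) procedure at every sparsity level. They rest on a new inequality. If the mean absolute correlation is at most $m^{-\varepsilon}$ for some $\varepsilon>0$, then with probability $1-\delta$ the number of null $p$-values below $t$ is at most $(1+\eta)mt+Ad$, simultaneously for all $t$. Here $\eta>0$ is arbitrary, $d$ bounds the number of near-duplicates of a variable, and $A$ does not depend on $m$. Hence the FDP of BH at level $\alpha$ is at most $\alpha+o_P(1)$ as soon as BH makes many more than $d$ rejections. This holds even when the number of false discoveries obeys no law of large numbers. The condition on $d$ is sharp, and $m^{-\varepsilon}$ cannot be replaced by any negative power of $\log m$. For Student tests with unknown covariance, we give an envelope that is always valid and is $m$-consistent under the same conditions when the sample size is much larger than $\log^3m$. As a side result, we show that the Simes inequality is false for two-sided Student tests, at every sample size and every level.
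\end{abstract}

\section{Introduction}

\subsection{Background}

An FDP confidence envelope bounds the proportion of false discoveries simultaneously over a family of rejection sets, so that the user may choose a set after seeing the data \cite{GW,GS,BNR,KR}. Meah, Blanchard and Roquain \cite{MBR} proposed a criterion for choosing among envelopes. They call an envelope \emph{$m$-consistent} if its value at the BH rejection set \cite{BH} is asymptotically no larger than the nominal level. For independent $p$-values they obtain an envelope with this property over the whole sparsity range.

The tests met in genomics and imaging are correlated. Permutation envelopes \cite{Mei,HSG,BNR} remain valid under dependence, but their validity says nothing about $m$-consistency. Some restriction is needed, since for general Gaussian tests BH does not even control the false discovery rate (FDR) \cite{Dob,Lei}. Wei \cite{Wei} recently proved the Simes inequality up to a factor $e$ for two-sided $z$-tests with any correlation matrix. Because of its constant factor, the resulting envelope is not $m$-consistent. The bounds of Shang and Guo \cite{SG}, which assume decaying correlations, concern the FDR and also carry a constant factor.

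Results with no such factor come from laws of large numbers for the number of null $p$-values below a threshold $t$. For fixed $t$ it is enough that the average correlation vanish \cite{Efr,FHG,AS,DR16}. Sparse signals, however, lead to thresholds $t=m^{-\beta}$, where the variance of this count can explode. The known conditions are then much stronger. For instance, when correlations are bounded by $\rho_*$, Liu and Shao \cite{LS} allow each variable fewer than $m^{(1-\rho_*)/(1+\rho_*)}$ appreciably correlated partners.

\subsection{New insight: an envelope does not need a law of large numbers}

Conditions of this kind cannot be removed from the law of large numbers (Remark~\ref{rem:lln}). But an envelope only has to exclude \emph{upward} deviations. We show that these are absent, at all thresholds at once, under the polynomial decay of the average correlation that Fan, Han and Gu \cite{FHG} use at a fixed threshold.

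Consider the ratio of the count to its expectation as a function of $b=\log(1/t)$, which ranges over an interval of length $\log m$. We prove two facts. First, the expected time that this ratio spends above $1+\eta$ is bounded independently of $m$. Second, an excursion above $1+\eta$ lasts a long time unless it is caused by near-duplicate variables. Together they imply that, with high probability, there is no excursion.

\subsection{Settings}

We test $m$ null hypotheses with $p$-values $p_1,\dots,p_m$, and $\cH_0$ denotes the set of true nulls. We use the top-$k$ path $R_k=\{i:p_i\le p_{(k)}\}$ and write $\FDP(R)=|R\cap\cH_0|/(|R|\vee1)$. A \emph{$(1-\delta)$-confidence envelope} is a sequence of statistics such that
\begin{equation}\label{eq:env}
\P\big(\forall k\ge1,\ \FDP(R_k)\le\oFDP_k\big)\ge1-\delta .
\end{equation}
BH at level $\alpha$ rejects $R_{\hat k_\alpha}$, where $\hat k_\alpha=\max\{k:p_{(k)}\le\alpha k/m\}$. By convention $p_{(0)}=0$, $R_0=\emptyset$ and $\oFDP_0=0$.

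\begin{definition}[\cite{MBR}]
Along a sequence of models, an envelope is \emph{BH $m$-consistent} at level $\alpha$ if $\oFDP_{\hat k_\alpha}\le\alpha+o_P(1)$ as $m\to\infty$.
\end{definition}

In \cite{MBR} the reference procedure is also assumed to control the FDR. Here asymptotic FDR control is a conclusion.

We consider Gaussian data, first with known variances ($z$-tests) and then with an entirely unknown covariance matrix (Student tests). In both cases we fix $\rho_*\in(0,1)$ and summarize the correlations $\rho_{ij}$ by
\begin{equation}\label{eq:param}
\bar\rho=\frac1{m^2}\sum_{i,j=1}^m|\rho_{ij}|,\qquad d=\max_i\#\{j:|\rho_{ij}|>\rho_*\}.
\end{equation}
Thus $d\ge1$ counts near-duplicates, and $d=1$ if no off-diagonal correlation exceeds $\rho_*$ in absolute value. The largest eigenvalue $\lambda_{\max}$ of the correlation matrix satisfies $m\bar\rho^{\,2}\le\lambda_{\max}\le m\bar\rho^{\,1/2}$. Up to a change of $\varepsilon$, the condition $\bar\rho\le m^{-\varepsilon}$ is therefore the same as $\lambda_{\max}\le m^{1-\varepsilon}$.

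\subsection{Contributions}

\begin{itemize}
\item Our main result, Theorem~\ref{th:main}, is a uniform bound on the empirical distribution function of correlated Gaussian $p$-values, with slope arbitrarily close to one. It assumes only $\bar\rho\le m^{-\varepsilon}$. Each variable may have $m^{1-\varepsilon}$ strongly correlated partners, in any arrangement.
\item We deduce envelopes that are BH $m$-consistent whenever $d/\hat k_\alpha=o_P(1)$ (Corollary~\ref{cor:cons}). Under the same condition, BH itself asymptotically controls the FDP and the FDR.
\item The condition on $d$ cannot be weakened to $d/\hat k_\alpha=O_P(1)$. Moreover, no condition $\bar\rho\le(\log m)^{-Q}$ suffices, even if all off-diagonal correlations tend to zero (Proposition~\ref{prop:sharp}).
\item For Student tests, the Simes envelope is invalid (Theorem~\ref{th:simes}). A rotation envelope is valid for every covariance matrix, and attains $m$-consistency without knowledge of $\varepsilon$, $\rho_*$ or $d$ (Theorem~\ref{th:rot}).
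\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Envelope & Finite-sample coverage & BH $m$-consistent if\\\hline
Wellner \cite{MBR} & independence & $\hat k_\alpha\gg\log\log m$\\
Wei \cite{Wei} & $z$-tests, any correlation & not $m$-consistent\\
Gauss (new) & $z$-tests, any known correlation & $\bar\rho\le m^{-\varepsilon}$, $\hat k_\alpha\gg d$\\
Rot (new) & Student tests, any covariance & the same, and $n\gg\log^3m$\\\hline
\end{tabular}
\caption{Envelopes for the top-$k$ path. The sample size is denoted by $n$.}
\end{table}

Our results do not contain those of \cite{LS}, which cover non-Gaussian data and tolerate correlations of order $(\log m)^{-2-c}$ between all pairs.

\section{Results in the known-variance case}

\subsection{Setting}

We observe $\mu+Z$, where $Z\sim\mathcal N(0,\Sigma)$ and $\Sigma=(\rho_{ij})$ is a possibly singular correlation matrix. The true nulls are $\cH_0=\{i:\mu_i=0\}$. Write $\Pb$ and $\varphi$ for the standard normal tail function and density. The $p$-values are either all one-sided, $p_i=\Pb(\mu_i+Z_i)$, or all two-sided, $p_i=2\Pb(|\mu_i+Z_i|)$. Let $p_i^0$ be the $p$-value computed from $Z_i$ alone, and put
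\[
V(t)=\#\{i\le m:p_i^0\le t\}.
\]
Then $\E V(t)=mt$ for $t\in[0,1]$, and $V(t)$ is an upper bound on the number of false discoveries at threshold $t$.

\subsection{Existing envelopes}

Under independence and for $\delta\le0.31$, Katsevich and Ramdas \cite{KR} show that $V(t)\le c_\delta(1+mt)$ for all $t$ with probability $1-\delta$, where $c_\delta>1$. The Wellner envelope of \cite{MBR} replaces $c_\delta$ by a factor that tends to one. For an arbitrary $\Sigma$, Wei \cite[Corollary~2.2]{Wei} proves
\begin{equation}\label{eq:wei}
\P\Big(\sup_{t>0}\frac{V(t)}{mt}\ge M_0\Big)\le\frac{2e}{M_0},\qquad M_0>1,
\end{equation}
with $e$ in place of $2e$ for two-sided tests. We use \eqref{eq:wei} as an a priori bound.

\subsection{New envelope}

\begin{theorem}\label{th:main}
For all $\varepsilon,\rho_*,\eta,\delta\in(0,1)$ there is a constant $A=A(\varepsilon,\rho_*,\eta,\delta)$ with the following property. For every $m$ and every correlation matrix with $\bar\rho\le m^{-\varepsilon}$, and for one-sided or two-sided $p$-values,
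\begin{equation}\label{eq:main}
\P\big(\forall t\ge0,\ \ V(t)\le(1+\eta)\,mt+A\,d\big)\ge1-\delta .
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:pmain}. We do not compute $A$, and its value is not needed to build an envelope. For $j\ge1$, let $a_j$ be the $(1-\delta2^{-j})$-quantile of $\sup_{t\ge0}\{V(t)-(1+1/j)mt\}$. It depends only on $\Sigma$ and can be simulated. Following the union construction of \cite{MBR}, set
\begin{equation}\label{eq:gauss}
\oFDP^{\rm Gauss}_k=1\wedge\inf_{j\ge1}\frac{(1+1/j)\,m\,p_{(k)}+a_j}{k}.
\end{equation}
By a union bound over $j$, this satisfies \eqref{eq:env} for every $\mu$ and $\Sigma$.

\subsection{FDP confidence bounds for BH and $m$-consistency}

\begin{corollary}\label{cor:cons}
Consider any sequence of means and correlation matrices such that, for some fixed $\varepsilon,\rho_*\in(0,1)$,
\begin{equation}\label{eq:cond}
\bar\rho\le m^{-\varepsilon}\qquad\text{and}\qquad d/\hat k_\alpha=o_P(1).
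\end{equation}
Then \eqref{eq:gauss} is BH $m$-consistent at level $\alpha$, for every $\delta$. Moreover,
\[
\FDP(R_{\hat k_\alpha})\le\alpha+o_P(1),\qquad\limsup_{m\to\infty}\E\,\FDP(R_{\hat k_\alpha})\le\alpha .
\]
\end{corollary}

\begin{proof}
Theorem~\ref{th:main} gives $a_j\le A_jd$ with $A_j=A(\varepsilon,\rho_*,1/(2j),\delta2^{-j})$. Since $mp_{(\hat k_\alpha)}\le\alpha\hat k_\alpha$, the envelope at $\hat k_\alpha$ is at most $(1+1/j)\alpha+A_jd/\hat k_\alpha$ for each $j$. This proves $m$-consistency. By \eqref{eq:env}, $\limsup\P(\FDP(R_{\hat k_\alpha})>\alpha+\eta)\le\delta$ for all $\eta,\delta>0$. The last claim follows because the FDP is bounded.
\end{proof}

When $d=1$, it is enough that the number of rejections tend to infinity. If $\Sigma$ is known only through $\varepsilon$ and an upper bound on $d$, replacing $a_j$ by $A_jd$ in \eqref{eq:gauss} gives an envelope with the same properties on that class.

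\subsection{BH $m$-consistency in a prototypical model}

Consider the sparse one-sided location model of \cite{MBR}, now with correlated noise. There are $m_1=\lfloor cm^{1-\beta}\rfloor$ nonzero means, all equal to $\mu_*=\sqrt{2\beta\log m}+c'$, where $\beta\in[0,1)$, $c\in(0,1)$ and $c'>0$.

\begin{corollary}
Assume that $\bar\rho\le m^{-\varepsilon}$, that $d=o(m^{1-\beta})$, and that the mean absolute correlation among the $m_1$ signals tends to zero. Then \eqref{eq:gauss} is BH $m$-consistent at every level.
\end{corollary}

\begin{proof}
By fact (F2) of Appendix~\ref{sec:aux}, the fraction of signal $p$-values below a deterministic threshold is within $o_P(1)$ of its mean. If $\beta>0$, about half of them lie below $\Pb(\mu_*)=o(m_1/m)$. If $\beta=0$, use a fixed $t$ with $c\,\Pb(\Pb^{-1}(t)-c')>t/\alpha$. In both cases $m_1/\hat k_\alpha=O_P(1)$, so \eqref{eq:cond} holds.
\end{proof}

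\begin{remark}[No law of large numbers]\label{rem:lln}
No relation between $\varepsilon$, $\rho_*$ and $\beta$ is required, although one is needed for $V(t)/(mt)\to1$. Take $m^{\varepsilon}$ independent blocks of equal size, each with a common factor that induces the correlation $\rho_*$, and let $t=m^{-\beta}$. With probability tending to one, all factors are below $\sqrt{2\varepsilon\log m}$. Given $p^0_i\le t$, the factor of the block containing $i$ equals $\sqrt{2\rho_*\beta\log m}+O_P(1)$. If $\rho_*\beta>\varepsilon$, Markov's inequality therefore gives $V(t)/(mt)\to0$ in probability, although this ratio has mean one. Theorem~\ref{th:main} covers this model.
\end{remark}

\subsection{Sharpness of the conditions}

\begin{proposition}\label{prop:sharp}
Let $\alpha<1/2$. In each of the following cases there is a sequence of models with
\[
\liminf_{m\to\infty}\P\big(\FDP(R_{\hat k_\alpha})\ge1/2\big)>0 .
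\]
\begin{itemize}
\item[(a)] $\bar\rho\le m^{-\varepsilon}$ and $\P(\hat k_\alpha\ge d)\to1$, where $d$ is any prescribed divisor of $m$ with $d\le m^{1-\varepsilon}$.
\item[(b)] $\bar\rho\le(\log m)^{-Q}$ for any prescribed $Q>0$, $\max_{i\ne j}|\rho_{ij}|\to0$ and $\P(\hat k_\alpha\ge\sqrt m)\to1$.
\end{itemize}
For small $\delta$, no $(1-\delta)$-confidence envelope is then BH $m$-consistent, even one that is allowed to depend on $\mu$ and $\Sigma$.
\end{proposition}

The proof is in Section~\ref{sec:psharp}.

\section{Results in the Student case}

\subsection{Setting}

We observe $n\ge2$ independent copies of an $\mathcal N(\mu,\Sigma)$ vector. The covariance $\Sigma$ is unknown and has a positive diagonal. Let $X_i\in\R^n$ be the sample of variable $i$ and let $\theta_0=n^{-1/2}(1,\dots,1)$, so that $X_i=\sqrt n\mu_i\theta_0+\xi_i$ with $\xi_i$ centered. Let $\sigma$ be the uniform law on the unit sphere of $\R^n$, and put
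\[
\pi(\theta,x)=\sigma\{\theta':|\langle\theta',x\rangle|\ge|\langle\theta,x\rangle|\}.
\]
The two-sided Student $p$-value for $\mu_i=0$ is $p_i=\pi(\theta_0,X_i)$.

\subsection{The Simes envelope is invalid}

The Simes envelope $1\wedge\{mp_{(k)}/(k\delta)\}$ \cite{Sim} is routinely applied to such $p$-values. For two-sided $z$-tests its validity under every correlation is an open problem \cite{Zha,Wei}. For Student tests the answer is negative.

\begin{theorem}\label{th:simes}
For every $n\ge2$ and $\delta\in(0,1)$ there are $m$ and a positive definite $\Sigma$ with positive entries such that, when $\mu=0$,
\[
\P\big(\exists k:\ p_{(k)}<\delta k/m\big)>\delta .
\]
\end{theorem}

The proof is in Section~\ref{sec:psimes}. It does not show that the excess is large. Its geometric mechanism is the one that makes the weak-type constant of the centered Hardy--Littlewood maximal operator larger than one \cite{Mel}.

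\subsection{New envelope and $m$-consistency}

We calibrate \eqref{eq:gauss} by rotations \cite{Lan}, in the way that \cite{Mei,HSG,BNR} calibrate envelopes by permutations. Let $\hat S=\{i:p_i>\delta/(2m)\}$. Given the data, let $\hat a_j$ be the $(1-\delta2^{-j-1})$-quantile, under $\theta\sim\sigma$, of
\[
\Delta_j(\theta)=\sup_{t\ge0}\big\{\#\{i\in\hat S:\pi(\theta,X_i)\le t\}-(1+1/j)mt\big\}.
\]
Define $\oFDP_k^{\rm Rot}$ by \eqref{eq:gauss} with $\hat a_j$ in place of $a_j$.

\begin{theorem}\label{th:rot}
The envelope $\oFDP^{\rm Rot}$ satisfies \eqref{eq:env} for all $n\ge2$, $m$, $\mu$ and $\Sigma$. It is BH $m$-consistent along every sequence of models satisfying \eqref{eq:cond} and $n/\log^3m\to\infty$.
\end{theorem}

The proof is in Section~\ref{sec:prot}.

\section{Conclusion}

For Gaussian tests, $m$-consistency survives at all sparsity levels if no principal component explains more than a fraction $m^{-\varepsilon}$ of the variance and near-duplicates are few compared with the discoveries. Theorem~\ref{th:main} gives no rate of convergence, and we leave open the exact boundary for $\bar\rho$ between powers of $1/\log m$ and powers of $1/m$. We also do not know whether Theorem~\ref{th:rot} needs $n\gg\log^3m$.

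\appendix
\section{Proofs}

Standard facts (F1)--(F5) are collected in Appendix~\ref{sec:aux}.

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:pmain}

\subsubsection*{Reductions}

The two-sided case follows from the one-sided case applied to the $2m$ variables $\pm Z_i$ at threshold $t/2$. That family has the same $\bar\rho\le(2m)^{-\varepsilon/2}$ when $m\ge2$, and its parameter $d$ is doubled. The case $m=1$ is trivial. We therefore consider one-sided $p$-values.

It suffices to prove that, along any sequence of models with $\bar\rho\le m^{-\varepsilon}$ and any reals $k\le m$ with $k/d\to\infty$,
\begin{equation}\label{eq:goal}
\sup_{t\ge k/m}\frac{V(t)}{mt}\le1+o_P(1).
\end{equation}
Indeed, suppose that \eqref{eq:main} fails along a sequence of models with $A\to\infty$. Then $Ad<m$. Take $k=Ad/(1+\eta)$. By \eqref{eq:goal}, with probability tending to one, $V(t)\le(1+\eta)mt$ for all $t\ge k/m$, and hence $V(t)\le Ad$ for $t<k/m$. This is a contradiction.

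Note that $m\to\infty$, and put $L=\log m$. Fix $\eta\in(0,1)$. For $t\ge m^{-\varepsilon/2}$, (F2) gives $\Var(V(t)/(mt))\le\bar\rho/t\le m^{-\varepsilon/2}$. Apply Chebyshev's inequality at the $O(L)$ points $(1+\eta)^{-l}$ of $[m^{-\varepsilon/2},1]$ and use monotonicity. With probability tending to one, this gives $V(t)\le(1+\eta)^2mt$ for all $t\ge m^{-\varepsilon/2}$.

It remains to treat $t=e^{-b}$ with $b\in I_0=[\varepsilon L/2,\log(m/k)]$, and we may assume $I_0\ne\emptyset$. We work on the larger interval
\[
I=\big[\varepsilon L/4,\ \log(m/\sqrt{kd})\big]\subset[0,L].
\]
The distance from $I_0$ to each endpoint of $I$ tends to infinity, and
\begin{equation}\label{eq:dsmall}
\sup_{b\in I}d\,e^b/m=\sqrt{d/k}\to0 .
\end{equation}

\subsubsection*{Smoothing}

Write $Z_i=\langle u_i,x\rangle$, where $x$ is standard Gaussian in $\R^m$ and the $u_i$ are unit vectors with $\langle u_i,u_j\rangle=\rho_{ij}$. As in \cite{Wei}, we use the standard exponential variables $y_i=-\log\Pb(Z_i)$. With $\lambda=\varphi/\Pb$ and $\lambda_i=\lambda(Z_i)$, we have $\nabla y_i=\lambda_iu_i$. The process to be bounded is
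\[
Y_b=\frac{e^b}m\,\#\{i:y_i\ge b\},\qquad b\in\R .
\]
Fix $M_0>1$. By \eqref{eq:wei}, the event $\Omega=\{\sup_bY_b\le M_0\}$ has probability at least $1-2e/M_0$.

Choose $K>1$ with $e^{1-K}M_0\le\eta$. Choose a smooth probability density $G$, supported in $[-K,K]$, such that $(1+\eta)G(s)\ge e^{-s}$ on $[0,K-1]$. Let $g(s)=(e^{-2s}+e^{-s/2})^{-1}$, which satisfies $g/2\le g'\le2g$ and $|g''|\le Cg$. Define
\[
N_b=\frac1m\sum_ie^{y_i}G(y_i-b),\qquad H_b=\sum_ih_i,\qquad h_i=\frac{e^b}m\,g(y_i-b).
\]
Thus $N_b$ is a smoothed version of $Y_b$, and $H_b$ will serve as a dominating statistic. From now on $m$ is large and $b\in I$. Constants $C$ may depend on $\varepsilon,\rho_*,\eta,M_0,G$, but not on $m$, $b$ or $\Sigma$.

We have $\E N_b=1$ and $\E H_b\le C$. Also $H_b=\int g'(s)e^{-s}Y_{b+s}\,ds$. Hence, with $M=M_0\int g'(s)e^{-s}ds$, on $\Omega$
\begin{equation}\label{eq:YN}
H_b\le M,\qquad Y_b\le(1+\eta)N_b+e^{1-K}Y_{b+K-1}\le(1+\eta)N_b+\eta .
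\end{equation}
We will use the bounds
\begin{equation}\label{eq:basic}
\frac{e^{y_i}}m\ind{|y_i-b|\le K}\le Ch_i,\qquad\E[h_i\lambda_i]\le\frac{C\sqrt L}m,\qquad\lambda_i\le C\sqrt L\ \text{ on }\{H_b\le4M\}.
\end{equation}
The first is immediate. The other two follow from (F1), since $h_i\le4M$ forces $y_i\le CL$. The first bound gives $N_b+|N_b''|\le CH_b$, where $N_b''=\partial_b^2N_b$.

Finally, put
\[
S_b=\{N_b>1+\eta,\ H_b\le2M\}.
\]

\subsubsection*{The time spent above $1+\eta$ is bounded}

\begin{lemma}\label{lem:time}
$\int_I\P(S_b)\,db\le C$.
\end{lemma}

\begin{proof}
\emph{Step 1: an energy bound.} Put $\omega=e^bg(-b)\le e^{-b}$ and
\[
h_i'=\frac{e^b}m\,g'(y_i-b),\qquad v_i=\frac{h_i-\omega/m}{\lambda_i}.
\]
We have $0\le g(y-b)-g(-b)\le\min(1,2y)\,g(y-b)$ for $y\ge0$, so (F1) gives $0\le v_i\le Ch_i$. View $v_i$ as a function of $Z_i$. From $\lambda'(z)=\lambda(z)(\lambda(z)-z)$ we obtain
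\[
Z_iv_i-\frac{dv_i}{dZ_i}=h_i-h_i'-\frac\omega m=\partial_bh_i-\frac\omega m .
\]
Let $\Psi(H)=H-\log(1+H)$, so that $0\le\Psi'\le1$ and $\Psi''(H)=(1+H)^{-2}$. Gaussian integration by parts along each $u_i$ gives
\[
\frac d{db}\E\Psi(H_b)=\omega\,\E\Psi'(H_b)+\E\Big[(1+H_b)^{-2}\sum_{i,j}\rho_{ij}\,v_i\,h_j'\lambda_j\Big].
\]
Every term is integrable, because $h_j'\le2H_b$ and $h_i$ has a moment of order $3/2$.

The variables $h_i$ and $h_j\lambda_j$ are increasing functions of $Z_i$ and $Z_j$. By (F3) and \eqref{eq:basic},
\begin{equation}\label{eq:neg}
\sum_{\rho_{ij}<0}|\rho_{ij}|\,\E[h_ih_j\lambda_j]\le C\sqrt L\,\bar\rho,\qquad
\sum_{\rho_{ij}<0}|\rho_{ij}|\,\E[h_i\lambda_ih_j\lambda_j]\le CL\bar\rho .
\end{equation}
Integrate the identity over $I$, and use $0\le\E\Psi(H_b)\le C$, $h_j/2\le h_j'\le2h_j$ and $L^{3/2}\bar\rho\le C$. With $\rho^+=\max(\rho,0)$, we get
\begin{equation}\label{eq:energy}
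\int_I\E\Big[\ind{H_b\le4M}\sum_{i,j}\rho_{ij}^+\,v_i\,h_j\lambda_j\Big]db\le C .
\end{equation}

\emph{Step 2: a truncated count.} Let $\vartheta:\R\to[0,1]$ be smooth, equal to one on $[0,2M]$ and to zero on $[4M,\infty)$. Put $F_b=N_b\vartheta(H_b)$. Then $\E F_b\le1$, and
\[
\nabla F_b=\sum_if_iu_i\qquad\text{with}\qquad|f_i|\le Ch_i\lambda_i\ind{H_b\le4M}.
\]
On $\{H_b\le4M\}$ we have $h_i\lambda_i=\lambda_i^2v_i+\lambda_i\omega/m\le CLv_i+C\sqrt L\,\omega/m$. In the bound $|\nabla F_b|^2\le\sum_{i,j}|\rho_{ij}||f_i||f_j|$, use this and \eqref{eq:energy} for the positive correlations, and \eqref{eq:neg} for the negative ones. This yields
\begin{equation}\label{eq:grad}
\int_I\E|\nabla F_b|^2\,db\le CL .
\end{equation}

\emph{Step 3: gaining a factor $L$ over the Poincar\'e inequality.} We use hypercontractivity in the manner of Talagrand \cite{Tal}; see also \cite{Cha}. Let $x_s$ be a standard Gaussian vector that is $s$-correlated with $x$. Let $c_l$ be the squared norm of the Hermite component of $F_b$ of degree $l$. Then
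\[
J(s):=\E\langle\nabla F_b(x),\nabla F_b(x_s)\rangle=\sum_{l\ge1}l\,s^{l-1}c_l .
\]
Splitting $\Var F_b=\sum_{l\ge1}c_l$ at any $l_0>0$ gives, for $s\in(0,1)$,
\[
\Var F_b\le s^{-l_0}J(s)+l_0^{-1}\E|\nabla F_b|^2 .
\]
By \eqref{eq:basic}, $|f_i|\le C\sqrt L$ and $\E|f_i|\le C\sqrt L/m$. Hence $\|f_i\|_{1+s}\le C\sqrt L\,m^{-1+s}$, and (F4) gives
\[
J(s)\le\sum_{i,j}|\rho_{ij}|\,\|f_i\|_{1+s}\|f_j\|_{1+s}\le CL\,m^{2s}\bar\rho .
\]
Take $s=\varepsilon/4$ and $l_0=\varepsilon L/(4\log(4/\varepsilon))$. Then $s^{-l_0}J(s)\le CLm^{-\varepsilon/4}$, and \eqref{eq:grad} gives $\int_I\Var F_b\,db\le C$. On $S_b$ we have $F_b=N_b>\E F_b+\eta$, so Chebyshev's inequality concludes.
\end{proof}

\subsubsection*{Excursions are nearly convex}

Write $a_-=\max(-a,0)$.

\begin{lemma}\label{lem:convex}
$\int_I\E\big[(N_b'')_-\,\ind{N_b\ge1+2\eta,\ H_b\le M}\big]db\to0$.
\end{lemma}

The idea is to find, for a typical variable that contributes to $N_b$, a direction in which it moves while most other contributing variables do not. We obtain this direction by projecting away a few sampled variables. This is a linear version of the pinning argument of \cite{Mon,RT}, suggested by the Dovbysh--Sudakov representation in spin glass theory \cite{Pan}.

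\begin{proof}
Fix $\tau>0$. Let $\chi=\chi(N_b,N_b'',H_b)\in[0,1]$ be a fixed smooth function of its three arguments, with bounded derivatives. We require that it equal one on $\{N_b\ge1+2\eta,\ N_b''\le-\tau,\ H_b\le M\}$ and that its support lie in $\{N_b>1+\eta,\ N_b''<0,\ H_b<2M\}$. In particular, $\chi$ and its derivatives vanish outside $S_b$. By Lemma~\ref{lem:time}, the integral in the statement is at most $C\tau-\int_I\E[\chi^2N_b'']\,db$. It therefore suffices to show, for each $\tau$, that
\begin{equation}\label{eq:claim}
\liminf_{m\to\infty}\int_I\E[\chi^2N_b'']\,db\ge0 .
\end{equation}
From here on, constants $C$ may also depend on $\tau$. They do not depend on the integers $r$ and $R$ introduced next.

\emph{Step 1: sampling.} Given $(b,x)$, draw $i_0,i_1,\dots$ independently from the law $\nu(i)=h_i/H_b$, and write $\E_\nu$ for this average. Let $\Pi_r$ be the projection onto the orthogonal complement of $u_{i_1},\dots,u_{i_r}$. Put
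\[
q_r=\sum_j\nu(j)\langle\Pi_ru_{i_0},u_j\rangle^2 .
\]
Since $|\Pi_ru_{i_{r+1}}|\le1$, we have
\[
\langle\Pi_ru_{i_0},u_{i_{r+1}}\rangle^2\le|\Pi_ru_{i_0}|^2-|\Pi_{r+1}u_{i_0}|^2 .
\]
Hence $\sum_{r\ge1}\E_\nu q_r\le1$. Fix $R\ge3$. By Lemma~\ref{lem:time} and $\sum_{r\le R}1/r\ge\log R$, there is an $r\in\{1,\dots,R\}$, not depending on $(b,x)$, such that
\begin{equation}\label{eq:pin}
r\int_I\E[\mathbf 1_{S_b}\E_\nu q_r]\,db\le\frac C{\log R}.
\end{equation}
Fix this $r$, and write $w=\Pi_ru_{i_0}$ and $q=q_r$. Multiplying by $1=(\sum_ih_i)^r/H_b^r$, we obtain
\begin{equation}\label{eq:expand}
\E[\chi^2N_b'']=\sum_{i_0,\dots,i_r}\E\Big[\chi^2\,\frac{h_{i_1}\cdots h_{i_r}}{H_b^r}\,\frac{e^{y_{i_0}}}m\,G''(y_{i_0}-b)\Big].
\end{equation}
In each term, $w$ is a deterministic vector. Put $\kappa=\sqrt{1-\rho_*}/3$.

\emph{Step 2: terms with $|w|<\kappa$.} Fix $i_1,\dots,i_r$. Partition the unit ball of the span of $u_{i_1},\dots,u_{i_r}$ into at most $C_R$ cells of diameter at most $\kappa$. Suppose that $|\Pi_ru_i|<\kappa$ and $|\Pi_ru_j|<\kappa$, and that $u_i$ and $u_j$ project into the same cell. Then $|u_i-u_j|\le3\kappa$, so $\rho_{ij}>\rho_*$. Thus at most $C_Rd$ indices $i_0$ have $|w|<\kappa$. For each of them, $e^{y_{i_0}}|G''(y_{i_0}-b)|\le Ce^b$. By \eqref{eq:dsmall}, the total contribution of these terms to \eqref{eq:expand} is at most $C\,C_R\sqrt{d/k}\;\P(S_b)$ in absolute value.

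\emph{Step 3: terms with $|w|\ge\kappa$.} Let $\Lambda=\lambda(\Pb^{-1}(e^{-b}))$, so that $\Lambda\ge\sqrt L/C$ by (F1). Let $D$ be the derivative in $x$ along the vector $w/(\Lambda|w|^2)$. Then
\[
Dy_j=\frac{\lambda_j\langle u_j,w\rangle}{\Lambda|w|^2},\qquad D^2y_j=\frac{\lambda'(Z_j)\langle u_j,w\rangle^2}{\Lambda^2|w|^4}.
\]
In particular, $h_{i_1},\dots,h_{i_r}$ are constant along this direction. On $S_b$, (F1) and \eqref{eq:basic} give $|Dy_j|\le C|\langle u_j,w\rangle|$ and $0\le D^2y_j\le C\langle u_j,w\rangle^2$. Therefore, on $S_b$,
\begin{equation}\label{eq:D}
|D\chi|\le C\sum_jh_j|Dy_j|\le C\sqrt q,\qquad D^2\log H_b\le\frac{D^2H_b}{H_b}\le Cq .
\end{equation}

Let $\Gamma=G(y_{i_0}-b)$ and $\iota=\ind{|y_{i_0}-b|\le K}$. We have $\langle u_{i_0},w\rangle=|w|^2$. When $\iota=1$, (F1) gives $|Z_{i_0}-\Pb^{-1}(e^{-b})|\le C/\sqrt L$, and hence $Dy_{i_0}=1+O(1/L)$ and $D^2y_{i_0}=O(1/L)$. Thus
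\begin{equation}\label{eq:Gamma}
\Gamma+|D\Gamma|\le C\iota,\qquad|D^2\Gamma-G''(y_{i_0}-b)|\le C\iota/L .
\end{equation}

Put $U=|x|^2/2+r\log H_b-y_{i_0}$. By \eqref{eq:D}, $D^2U\le C(1/L+rq)$ on $S_b$. On each line parallel to $w$, the function $\Gamma\ge0$ has compact support. Two integrations by parts on such a line give
\begin{align*}
\int\chi^2(D^2\Gamma)e^{-U}
&=\int\Big\{-2\chi\,D\chi\,D\Gamma+\Gamma\big[(\chi DU-D\chi)^2-(D\chi)^2-\chi^2D^2U\big]\Big\}e^{-U}\\
&\ge-C\int\mathbf 1_{S_b}\,\iota\,\big(\sqrt q+rq+1/L\big)e^{-U}.
\end{align*}
By \eqref{eq:Gamma}, the same bound holds with $G''(y_{i_0}-b)$ in place of $D^2\Gamma$. Multiply by $(2\pi)^{-m/2}h_{i_1}\cdots h_{i_r}/m$, integrate over all the lines, and sum over the tuples. On $S_b$ we have $\iota\,e^{y_{i_0}}/m\le Ch_{i_0}\le C\nu(i_0)$. So the total contribution of these terms to \eqref{eq:expand} is at least
\[
-C\,\E\big[\mathbf 1_{S_b}\,\E_\nu(\sqrt q+rq+1/L)\big].
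\]

\emph{Step 4: conclusion.} Integrate over $I$. By Lemma~\ref{lem:time}, \eqref{eq:pin} and the Cauchy--Schwarz inequality,
\[
\int_I\E[\chi^2N_b'']\,db\ge-C\Big((\log R)^{-1/2}+1/L+C_R\sqrt{d/k}\Big).
\]
Letting $m\to\infty$ and then $R\to\infty$ proves \eqref{eq:claim}.
\end{proof}

\subsubsection*{End of the proof}

Define
\[
W_1=\int_I\ind{N_b>1+\eta}\,db,\qquad W_2=\int_I(N_b'')_-\ind{N_b\ge1+2\eta}\,db .
\]
By \eqref{eq:YN} and the two lemmas, $\E[W_1\mathbf 1_\Omega]\le C$ and $\E[W_2\mathbf 1_\Omega]\to0$.

Fix $T>0$, and take $m$ so large that the $T$-neighborhood of $I_0$ lies in $I$. Suppose that $W_1<T$ and that $N_{b_0}>1+3\eta$ for some $b_0\in I_0$. Then there are $b_-<b_0<b_+$, each within distance $T$ of $b_0$, such that $N_{b_\pm}=1+2\eta$ and $N_b\ge1+2\eta$ on $[b_-,b_+]$. By the mean value theorem, $\partial_bN_b\ge\eta/T$ somewhere in $(b_-,b_0)$ and $\partial_bN_b\le-\eta/T$ somewhere in $(b_0,b_+)$. Hence $W_2\ge2\eta/T$. Markov's inequality now gives
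\[
\P\Big(\Omega\cap\Big\{\sup_{b\in I_0}N_b>1+3\eta\Big\}\Big)\le\frac CT+o(1).
\]
Let $T\to\infty$ and use \eqref{eq:YN}:
\[
\limsup_{m\to\infty}\P\Big(\sup_{b\in I_0}Y_b>(1+\eta)(1+3\eta)+\eta\Big)\le\frac{2e}{M_0}.
\]
Since $M_0$ and $\eta$ are arbitrary, \eqref{eq:goal} follows.\qed

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{sec:psharp}

In both constructions, the nonzero means are so large that, with probability tending to one, all signal $p$-values are below $\alpha/m$. The final assertion of the proposition follows from \eqref{eq:env}.

\emph{(a)} Take $m/d$ independent groups of $d$ identical variables, and let one group be the signals. Then $\bar\rho=d/m$. With probability tending to $1-e^{-2\alpha}$, some null group has a $p$-value at most $2\alpha d/m$. BH then rejects it, and the FDP is at least $1/2$.

\emph{(b)} Let $L=\log m$ and $z=\Pb^{-1}(m^{-1/2})\sim\sqrt L$. Choose $\zeta\in(1,2)$ with $Q(\zeta-1)^2/(2\zeta-1)<1/4$. Define $B$, $a>0$ and $J$ by
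\[
B=\lceil L^Q\rceil=e^{(\zeta-1/2)a^2},\qquad J=\Big\lceil\frac a{B\varphi(\zeta a)}\Big\rceil .
\]
Then $J\asymp aB^{(\zeta-1)^2/(2\zeta-1)}=o(L^{1/4})$ and $B^J=m^{o(1)}$.

Take $\lceil\sqrt m\rceil$ signals with independent noise. Spread the nulls as evenly as possible over the labels $(c_1,\dots,c_J)\in\{1,\dots,B\}^J$. For a null $i$ with this label, put
\[
Z_i=\frac{s_i}z+\sqrt{1-Ja^2/z^2}\;\xi_i,\qquad s_i=a\sum_{l\le J}G_{l,c_l},
\]
where all $G_{l,c}$ and $\xi_i$ are independent standard Gaussians. Off-diagonal correlations are at most $Ja^2/z^2=o(1)$. Also $\bar\rho\le1/m+(1+o(1))Ja^2/(z^2B)\le L^{-Q}$ for large $m$.

With probability tending to one, $\max_i|s_i|\le L^{1/4}\log L=o(z)$. On this event, Mills' ratio gives $\P(Z_i\ge z\mid G)=(1+o(1))m^{-1/2}e^{s_i-Ja^2/2}$, uniformly in $i$. The conditional mean of the number of nulls above $z$ is then $(1+o(1))\sqrt m\,W$, where
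\[
W=\prod_{l\le J}W_l,\qquad W_l=\sum_{c\le B}T_{l,c},\qquad T_{l,c}=e^{a(G_{l,c}-\zeta a)} .
\]
The $W_l$ are independent and have mean one.

Fix $p\in(1,\zeta)$. The bound $\varphi(\zeta a+s)\le\varphi(\zeta a)e^{-\zeta as}$ gives, for $T=T_{l,c}$,
\[
B\,\E[T^2\ind{T\le1}]+B\,\E[T^p\ind{T>1}]\le\frac{B\varphi(\zeta a)}a\Big(\frac1{2-\zeta}+\frac1{\zeta-p}\Big)\le\frac CJ .
\]
Write $W_l-1=\Delta_1+\Delta_2$, the centered sums of the terms $T\ind{T\le1}$ and $T\ind{T>1}$. By the display and (F5), $\E\Delta_1^2+\E|\Delta_2|^p\le C/J$. For $s\ge-1$ we have $(1+s)^p\le1+ps+C\min(s^2,|s|^p)$. It follows that $\E W_l^p\le1+C/J$, and so $\E(W/W_l)^p\le C$. Since $\E(W/W_l)=1$, H\"older's inequality gives $\P(W/W_l\ge1/2)\ge c_0>0$.

For fixed $u>1$, Mills' ratio gives $J\,\P(\max_cT_{l,c}\ge u)\to\gamma:=u^{-\zeta}/\zeta$. Apply the second Bonferroni inequality to the events $\{\max_cT_{l,c}\ge u\}\cap\{W/W_l\ge1/2\}$, $l\le J$. This yields
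\[
\liminf\P(W\ge u/2)\ge c_0\gamma-\gamma^2/2,
\]
which is positive for large $u$. Hence $\liminf\P(W\ge4/\alpha)>0$.

The nulls are independent given $G$. On $\{W\ge4/\alpha\}$, up to an event of vanishing probability, at least $2\sqrt m/\alpha$ of them therefore have $p$-values at most $2m^{-1/2}$. BH rejects all of these, and the FDP is at least $1/2$.\qed

\subsection{Proof of Theorem~\ref{th:simes}}\label{sec:psimes}

\emph{Step 1: a volume computation.} Let $\nu=n-1$, and normalize Lebesgue measure on $\R^\nu$ so that the unit ball has volume one. Let $B_k$ be the centered open ball of radius $r_k=k^{1/\nu}$, whose volume is $k$. Say that a triple of points \emph{rejects} if, for some $k\le3$, at least $k$ of its points lie in $B_k$. Fix $0<a<(r_3-r_2)/(2r_3)$, and put
\[
e(v)=\operatorname{vol}\{y:(y,\,y+av,\,y+v)\text{ rejects}\}-3 .
\]
This function is bounded and has compact support. We claim that $\int e>0$.

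Let $n_1$ and $n_2$ count the points of a triple in $B_1$ and in $B_2\setminus B_1$. Define $\tau$ by
\[
\ind{\text{rejects}}=n_1-\binom{n_1}2+\binom{n_2}2+\tau .
\]
Then $\tau=0$ unless all three points lie in $B_3$, in which case $\tau=1-n_1+\binom{n_1}2-\binom{n_2}2$. Any two points of the triple are an invertible linear image of $(y,v)$, and $B_1$ and $B_2\setminus B_1$ have the same volume. The two binomial terms therefore have the same integral. With $y'=y+v$ and $y''=(1-a)y+ay'$, we get
\[
\int e=\int_{B_3}\int_{B_3}\tau(y,y'',y')\,dy\,dy' .
\]

Consider the three shells $B_1$, $B_2\setminus B_1$ and $B_3\setminus B_2$, each of volume one. The integral $\int_{B_3}\tau(y,y,y')\,dy'$ equals $1$, $-3$ and $2$ for $y$ in these shells, so $\tau(y,y,y')$ integrates to zero. By the choice of $a$, the points $y$ and $y''$ lie in the same shell or in adjacent shells. By convexity, $y,y'\in B_k$ implies $y''\in B_k$. Checking the four possible changes of shell gives
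\begin{align*}
\tau(y,y'',y')-\tau(y,y,y')={}&\big[\mathbf 1_{B_1}(y'')-\mathbf 1_{B_1}(y)\big]\mathbf 1_{B_2}(y')\\
&-\big[\mathbf 1_{B_2}(y'')-\mathbf 1_{B_2}(y)\big]\mathbf 1_{B_2\setminus B_1}(y')+\ind{y\in B_2,\ y''\notin B_2}.
\end{align*}
For $y'\in B_3$ and $k\le2$, the set $\{y:y''\in B_k\}$ is contained in $B_3$ and has volume $k(1-a)^{-\nu}$. The first two products thus have the same integral, $2\{(1-a)^{-\nu}-1\}$, and cancel. The last term has a positive integral. This proves the claim.

\emph{Step 2: three tests at a small level.} Use a basis of $\R^n$ whose first vector is $\theta_0$, and write $x=(x^0,x')\in\R\times\R^\nu$. The $p$-value of $x$ is $P(|x'|/|x^0|)$, where $P$ is increasing and $P(s)\sim c_\nu s^\nu$ as $s\to0$.

For a level $\delta'$, define $s$ by $P(s)=\delta'/3$. Fix $\ell>0$. Let $U,U_1$ be independent standard Gaussian vectors in $\R^n$, and put
\[
X_i=U+a_i\ell s\,U_1,\qquad(a_1,a_2,a_3)=(0,a,1).
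\]
Let $\mathcal R=\{\exists k\le3:p_{(k)}<k\delta'/3\}$. Substitute $U'=sU^0y$. As $\delta'\to0$,
\[
3p_i/\delta'\to|y+a_i\ell W|^\nu,\qquad W=U_1'/U^0 .
\]
Moreover, the density of $y$ given $U^0$, divided by $\delta'/3$, tends to $|U^0|^\nu/\E|U^0|^\nu$. Fatou's lemma gives
\[
\liminf_{\delta'\to0}\frac{\P(\mathcal R)}{\delta'}\ge1+\frac{\E[|U^0|^\nu e(\ell W)]}{3\,\E|U^0|^\nu}=1+\frac{\ell^{-\nu}}3\int e(v)f(v/\ell)\,dv .
\]
Here $f$ is the density of $W$ under the law weighted by $|U^0|^\nu$. It is continuous, and $f(0)>0$. By Step~1, the right side exceeds one for large $\ell$. Hence $\P(\mathcal R)>\delta'$ for all small $\delta'$.

\emph{Step 3: any level.} Choose a rational $w\in(0,1)$ so small that Step~2 applies to $\delta'=w\delta/(1-(1-w)\delta)$. Note that $w/\delta'+1-w=1/\delta$. Take $wm/3$ copies of each of the three variables, add $(1-w)m$ independent variables, and let $m\to\infty$.

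On $\mathcal R$, let $t<k\delta'/3$ be the relevant ordered $p$-value of the triple. The fraction of all $p$-values at most $t$ converges to a limit of at least $wk/3+(1-w)t>t/\delta$. So the Simes boundary is crossed with conditional probability tending to one. Independently of $\mathcal R$, the added variables cross it by themselves with probability $(1-w)\delta$ \cite{Sim}. The upper limit of the probability of no crossing is therefore at most
\[
(1-\P(\mathcal R))(1-(1-w)\delta)<(1-\delta')(1-(1-w)\delta)=1-\delta .
\]
Fix a large $m$. The crossing event is open in the $p$-values, so the strict inequality persists when $\Sigma$ is replaced by $\Sigma+\gamma(I+\mathbf 1\mathbf 1^\top)$ with $\gamma>0$ small.\qed

\subsection{Proof of Theorem~\ref{th:rot}}\label{sec:prot}

\emph{Coverage.} Define $\Delta_j^0$ and $a_j^0$ like $\Delta_j$ and $\hat a_j$, with $\cH_0$ in place of $\hat S$. Applying one orthogonal matrix to all the $X_i$, $i\in\cH_0$, changes neither their joint law nor the value of $a_j^0$. Averaging over a uniform orthogonal matrix gives
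\[
\P\big(\Delta_j^0(\theta_0)>a_j^0\big)=\E\,\sigma\{\theta:\Delta_j^0(\theta)>a_j^0\}\le\delta2^{-j-1}.
\]
With probability at least $1-\delta/2$ we have $\cH_0\subset\hat S$, and then $a_j^0\le\hat a_j$ for all $j$. A union bound proves \eqref{eq:env}.

\emph{Consistency.} As in Corollary~\ref{cor:cons}, it suffices to prove that $\hat a_j=O_P(d)$ for each $j$. By scale invariance we may assume unit variances. Let $\theta\sim\sigma$ be independent of the data. Then $Z_i=\langle\theta,\xi_i\rangle$ defines an $\mathcal N(0,\Sigma)$ vector. Let $\xi_i^\perp$ be the component of $\xi_i$ orthogonal to $\theta_0$, and let $L=\log m$. By Gaussian and chi-square tail bounds, with probability tending to one we have, for all $i$,
\[
|Z_i|\vee|\langle\theta_0,\xi_i\rangle|\le2\sqrt L,\qquad\big||\xi_i^\perp|^2/n-1\big|\le C\sqrt{L/n},\qquad|\langle\theta,\theta_0\rangle|\le\sqrt{L/n}.
\]
We work on this event.

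The spherical cap bound $\pi(\theta_0,x)\le2\exp\{-n\langle\theta_0,x\rangle^2/(2|x|^2)\}$ shows that $\langle\theta_0,X_i\rangle^2\le C(L/n)|X_i|^2$ for $i\in\hat S$. Since $|X_i|^2=\langle\theta_0,X_i\rangle^2+|\xi_i^\perp|^2$ and $L/n\to0$, this gives $|\sqrt n\mu_i|\le C\sqrt L$. Consequently, for $i\in\hat S$,
\[
\sqrt n\,|\langle\theta,X_i\rangle|/|X_i|\le|Z_i|+CL/\sqrt n .
\]
Represent a uniform direction as $\xi/|\xi|$, with $\xi$ standard Gaussian in $\R^n$. We have $|\xi|/\sqrt n\le1+C\sqrt{L/n}$ outside an event of probability $m^{-3}$. Since $L/\sqrt n=o(L^{-1/2})$ and $|Z_i|\le2\sqrt L$, we obtain, uniformly in $i\in\hat S$,
\[
\pi(\theta,X_i)\ge2\Pb\big(|Z_i|+CL/\sqrt n\big)-m^{-3}=(1-o(1))\,2\Pb(|Z_i|).
\]

Apply Theorem~\ref{th:main} to $Z$ with $\eta=1/(2j)$. For each $\delta'>0$ it gives an $A$ such that $\P(\Delta_j(\theta)>Ad)\le\delta'+o(1)$, where the probability is over both the data and $\theta$. By Markov's inequality,
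\[
\P(\hat a_j>Ad)\le\frac{\delta'+o(1)}{\delta2^{-j-1}} .
\]
Since $\delta'$ is arbitrary, $\hat a_j=O_P(d)$.\qed

\section{Auxiliary results}\label{sec:aux}

The following facts are classical. For (F2) and (F4), see \cite{Jan}.

\begin{itemize}
\item[(F1)] The hazard function $\lambda=\varphi/\Pb$ satisfies $\lambda'=\lambda(\lambda-z)\in(0,1)$. With $y=-\log\Pb(z)$, the Mills ratio bounds give $C^{-1}\min(y,\sqrt y)\le\lambda(z)\le C\sqrt{1+y}$ for all real $z$.
\item[(F2)] (Gebelein's inequality.) If $(Z,Z')$ is a standard Gaussian pair with correlation $\rho$, then $|\operatorname{Cov}(f(Z),f(Z'))|\le|\rho|\Var f(Z)$.
\item[(F3)] If moreover $\rho\le0$ and $f_1,f_2\ge0$ are nondecreasing, then $\E[f_1(Z)f_2(Z')]\le\E f_1(Z)\,\E f_2(Z')$. Indeed, $\E[f_2(Z')\mid Z]$ is nonincreasing in $Z$.
\item[(F4)] (Hypercontractivity.) If $x$ and $x_s$ are $s$-correlated standard Gaussian vectors, with $s\in[0,1]$, then $\E|f_1(x)f_2(x_s)|\le\|f_1\|_{1+s}\|f_2\|_{1+s}$.
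\item[(F5)] (von Bahr and Esseen \cite{vBE}.) For independent centered $T_c$ and $p\in[1,2]$, $\E|\sum_cT_c|^p\le2\sum_c\E|T_c|^p$.
\end{itemize}

\end{document}
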